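# An Almost Linear Time Algorithm For Matching Noisy Point Clouds Up To Isometry In Any Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a query cloud $Q$ and a reference cloud $R$ of at most $n$ unlabeled points in $\mathbb R^d$, we look for an isometry that moves $Q$ as close as possible to $R$ in the Hausdorff distance. Past approximation algorithms take about quadratic time in the plane, and their exponent grows with $d$. This paper gives a deterministic algorithm that runs in time $O(n^{1+\varepsilon})$ for any fixed $d$ and $\varepsilon>0$. Its approximation factor is $(\log n)^{O(\log\log n)}$, with an additive error of $n^{-c}$ times the diameter for any fixed $c$. No assumption is made on expansion constants, symmetries, or the distribution of noise. The algorithm traverses nested balls in both clouds and keeps all surviving isometries in a new data structure, a compressed coset.

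## 1. The Matching Problem, Overview Of Results

A nearest neighbor search compares a query set $Q$ with a reference set $R$ in one coordinate system. Molecules and scanned solids come in different coordinate systems, their points have no labels, and all coordinates are noisy.

Elkin and Kurlin [9, Section 5] name the comparison of such clouds up to isometry as a key application of their near-linear neighbor search. This paper shows that the unknown isometry itself can be approximated in almost linear time.

**Definition 1.1** (Hausdorff distance up to isometry). A *cloud* is a non-empty finite subset of $\mathbb R^d$. The Hausdorff distance $\mathrm{HD}(Q,R)$ is the largest distance from a point of either cloud to its nearest neighbor in the other cloud. Set $\mathrm{HD}^*(Q,R)=\min_f \mathrm{HD}(fQ,R)$, where $f$ runs over all isometries of $\mathbb R^d$.

For $Q=\{0,1,3\}$ and $R=\{10,12,13.1\}$, the map $x\mapsto 13.05-x$ gives $\mathrm{HD}^*(Q,R)\le 0.05$. An exact isometry test only reports that these clouds differ. The distance $\mathrm{HD}^*$ vanishes exactly for isometric clouds, and it changes by at most $\xi$ when the points of one cloud move by at most $\xi$. The difficulty is its computation.

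**Problem 1.2** (matching noisy clouds). For clouds $Q,R$ of at most $n$ points in a fixed dimension $d$, find an isometry $f$ for which $\mathrm{HD}(fQ,R)$ approximates $\mathrm{HD}^*(Q,R)$. The worst-case time should be close to linear in $n$, with hidden constants independent of $Q,R$.

**Clouds without noise.** In 1988, Alt, Mehlhorn, Wagener and Welzl [2] tested exact isometry in time $O(n^{d-2}\log n)$ for $d\ge3$. Brass and Knauer [7] reduced the exponent to $\lceil d/3\rceil$. In 2016, Kim and Rote [12] reached $O(n\log n)$ for $d=4$. These methods use exact coincidences of distances, which noise destroys.

**Clouds with noise.** Chew et al. [8] minimized the Hausdorff distance exactly in the plane. Goodrich, Mitchell and Orletsky [10] obtained constant factors by trying all images of a few points. Alt, Aichholzer and Rote [1] removed translations by using a reference point. I know of no published algorithm that approximates $\mathrm{HD}^*$ within a factor $n^{o(1)}$ with a time exponent independent of $d$.

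**Continuous invariants.** Widdowson and Kurlin [15] introduced a complete and Lipschitz continuous invariant of clouds. It lists all subsets of $d-1$ points, so its size also has an exponent growing with $d$.

| Algorithm | Dimension | Approximation factor | Time |
|---|---|---|---|
| Brass, Knauer [7] | any fixed $d$ | no noise allowed | $O(n^{\lceil d/3\rceil}\log n)$ |
| Kim, Rote [12] | 4 | no noise allowed | $O(n\log n)$ |
| Chew et al. [8] | 2 | exact | $\tilde O(n^5)$ |
| Goodrich et al. [10], one-sided distance | 2 and 3 | constant | $\tilde O(n^3)$ and $\tilde O(n^4)$ |
| Alt et al. [1] | 2 | constant | $\tilde O(n^2)$ |
| Theorem 4.9 | any fixed $d$ | $(\log n)^{O(\log\log n)}$, small additive error | $O(n^{1+\varepsilon})$ |

*Table 1. Results on matching two clouds. The symbol $\tilde O$ hides logarithmic factors.*

**New contributions.**

- Definition 2.3 introduces a compressed coset, which represents many approximate matchings by few generators.
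- Theorem 3.4 imposes any number of constraints on a compressed coset while explicitly solving only a constant number of them.
- Theorem 4.9 addresses Problem 1.2. In time $O(n^{1+\varepsilon})$ it finds an isometry $f$ with
$$\mathrm{HD}(fQ,R)\le(\log n)^{O(\log\log n)}\cdot\mathrm{HD}^*(Q,R)+n^{-c}\max\{\operatorname{diam}Q,\operatorname{diam}R\}.$$
- Corollary 4.10 estimates $\mathrm{HD}^*$ without the additive term for integer coordinates of $O(\log n)$ bits.

**Borrowed ideas.** The recursion over windows and cosets follows Luks [13]. Lemmas 2.4 and 2.5 are metric versions of sifting and Schreier generators, see Sims [14]. Section 3 draws on Babai's tower of groups [3], the counting of products by Babai and Szemerédi [4], and the elimination in batches of Blum, Kalai and Wasserman [6]. Nested nets are used as in cover trees [5, 9], and both clouds are traversed together as in dual-tree algorithms [11].

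The new obstacle is that approximate symmetries do not form a group. Each change of generators multiplies the error, so only very few changes can be made in succession.

## 2. A New Compressed Coset

This section defines compressed cosets and three operations on them. The lemmas of Sections 2, 3, 4 are proved in Appendices A, B, C.

The model is the real RAM with arithmetic, comparisons and square roots. Numbers of polynomial size are rounded by binary search. Logarithms are binary, and $\bar B(a,t)$ is a closed ball.

Until Lemma 4.8, the clouds lie in $\bar B(0,D)$ for $D=n^c$, and isometries belong to $G=\mathrm O(d)$ or $G=\mathrm{SO}(d)$. The operator norm gives a distance $\|x-x'\|$ on $G$, which is invariant under left and right multiplication. For $X\subseteq G$, let $X^k$ be the set of products of $k$ elements of $X$, with $X^0=\{1\}$.

Fix $0<\delta\le1$ and choose the following parameters.

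- The number $m=2^{2^K}$ satisfies $n^{\delta/2}<m\le n^\delta$ for an integer $K=O(\log\log n)$.
- Set $H=6n^2D$ and $\eta=1/(nH)$.
- Let $M\ge2$ and $T$ be the least integers with $2m^{-M}\le\eta$ and $(2H+1)^{d^2}\le m^T$. Both are $O(1)$.
- An integer $\Lambda=(\log n)^{O(1)}$ will be fixed in Section 4. It satisfies $\Lambda\ge72\cdot2^M$ and $\Lambda\ge6(T\log m+1)$.

Hidden constants may depend on $d,c,\delta$, except that the constant in an exponent $O(d^2)$ is absolute. Since $n$ is only an upper bound for the sizes of the clouds, we may take it large. Then all quantities of order $n^{o(1)}$ below are at most $m$.

**Lemma 2.1** (packing). In a normed space of dimension $k$, a ball of radius $t$ contains at most $(2t/\rho+1)^k$ points at pairwise distances at least $\rho$.

We write $g^*\in G$ for the unknown isometry that we seek. No algorithm uses $g^*$, and statements that do not mention it hold for all inputs.

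**Definition 2.2** (constraint). A *constraint* consists of a metric space $Y$ with an isometric action of $G$, a source $y\in Y$, and a target $y'\in Y$. Its *error* and *displacement* are
$$\operatorname{err}(g)=\operatorname{dist}(gy,y'),\qquad \nu(x)=\operatorname{dist}(xy,y).$$
We require $\nu(x)\le H\|x-1\|$. The constraint is *true* if $\operatorname{err}(g^*)\le10$. Its *cost* is the time needed for one value of $\operatorname{err}$ or $\nu$. The *conjunction* of several constraints is their product with the maximum metric.

We have $\operatorname{dist}(xy,x'y)=\nu(x^{-1}x')$ and $\nu(x^{-1})=\nu(x)$. The triangle inequality gives
$$\nu(xx')\le\nu(x)+\nu(x'),\qquad |\operatorname{err}(gx)-\operatorname{err}(g)|\le\nu(x)\le\operatorname{err}(gx)+\operatorname{err}(g).\tag{1}$$

**Definition 2.3** (compressed coset). A *compressed coset*, briefly a *coset*, is either empty or a triple $\mathcal C=(g,X,\ell)$. It has a *base* $g\in G$, an integer *length* $\ell\ge1$, and a set of *generators* $X=X^{-1}\subseteq G$ with $1\in X$ and $|X|\le m^{d^2+1}$.

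(2.3a) The coset *captures* $g^*$ if $\|gx-g^*\|\le\ell\eta$ for some $x\in X^\ell$.

(2.3b) It has *slack* $s$ for a constraint if $\operatorname{err}(g)\le s$ and $\nu(x)\le s$ for all $x\in X$.

(2.3c) A coset $(g',X',\ell')$ is an *$E$-descendant* of $\mathcal C$ if $g'\in gX^{E-1}$ and $X'\subseteq X^E$.

An $E'$-descendant of an $E$-descendant is an $EE'$-descendant. By (1), passing to an $E$-descendant multiplies the largest displacement of a generator by at most $E$, for every constraint at once.

Lemma 2.4 compresses a union of sets $g_iZ^\ell$ into one coset.

**Lemma 2.4** (merging). Take $g_1,\dots,g_k\in G$, a finite set $Z\subseteq G$ containing $1$, and $\ell\ge1$. Set $Z_0=Z\cup\{g_1^{-1}g_i: i\le k\}$. In time $(k+|Z|)m^{O(d^2)}$ one can compute a coset $(g_1,X,2M\ell)$ such that:

(a) every generator is a product of at most $2^M$ elements of $Z_0\cup Z_0^{-1}$;

(b) the coset captures $g^*$ if $\|g_iz-g^*\|\le\ell\eta$ for some $i$ and $z\in Z^\ell$.

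Lemma 2.5 builds one level of a cover tree on the set $X^Wy$ without listing this set.

**Lemma 2.5** (net on an orbit). Take a constraint, the generators $X$ of a coset, an integer $W\ge1$, a radius $\tau>0$, and a limit $k\in\{2,3,\dots,\infty\}$. A procedure $\mathrm{Net}(X,W,\tau,k)$ returns $P\subseteq X^W$ such that the points $py$, $p\in P$, are pairwise more than $\tau$ apart. It uses $O(|P|^2|X|)$ steps and evaluations of $\nu$, and has one of two outcomes.

(a) *Overflow:* $|P|=k$.

(b) *Cover:* $|P|<k$, and the procedure also returns $Z\subseteq X^{2W}$ with $1\in Z$, $|Z|\le|P||X|+1$, $\nu\le\tau$ on $Z$, and $X^W\subseteq PZ^W$.

In case (b), the set $X^Wy$ is covered by $|P|$ balls of radius $W\tau$. If moreover $|P|=1$, then $\nu\le\tau$ on $X$.

Lemma 2.6 imposes one constraint. It is fast whenever the net is small.

**Lemma 2.6** (restriction). Take a constraint, a coset $\mathcal C=(g,X,\ell)$ with $\ell\le\Lambda$, and a radius $\tau\ge1$. One can compute a *restriction* of $\mathcal C$, which is either empty or a $\Lambda^2$-descendant of length $2M\ell$ and slack $\Lambda^2\tau$. If $\mathcal C$ captures $g^*$ and the constraint is true, the restriction captures $g^*$.

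If at most $k$ points of $X^\ell y$ can be pairwise more than $\tau$ apart, the time is $k^2m^{O(d^2)}$ times the cost of the constraint.

## 3. Intersection Of Many Constraints

This section imposes a conjunction of many constraints. Solving them one after another would make the slack exponential in their number. Theorem 3.4 makes the slack independent of this number.

**Definition 3.1** (solver). A *solver of depth* $t\ge1$ for a constraint is an algorithm that accepts any coset $\mathcal C$ of length $\ell\le\Lambda/(2M)^t$. It returns either the empty coset or a $\Lambda^{2t}$-descendant of length at most $(2M)^t\ell$ and slack $\Lambda^{2t}$. If $\mathcal C$ captures $g^*$ and the constraint is true, the output must capture $g^*$.

A solver of depth $t$ is also a solver of any larger depth. Lemma 3.2 replaces the fact that indices multiply along a chain of subgroups.

**Lemma 3.2** (chain bound). Let $\nu_1,\dots,\nu_N$ be displacements of constraints, let $s\ge1$, and let $P_1,\dots,P_N\subseteq G$ be finite. Assume that

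- $\nu_i(p)\le s$ for all $p\in P_j$ and $i<j$;
- $\nu_j(p^{-1}p')>3Ns$ for all distinct $p,p'\in P_j$.

Then $|P_1|\cdots|P_N|\le m^T$.

Suppose that all given constraints have solvers of depth $t$. Set
$$W=\Lambda^{4T},\qquad k_i=m^{2^{-i}},\qquad \tau_0=\Lambda^{2tT+1}W,\qquad \tau_i=\Lambda W^3\tau_{i-1}.$$
Phase 0 of Algorithm 3.3 calls solvers until every constraint has a net of fewer than $m$ points. Each later phase takes the square root of this bound, down to $k_K=2$.

**Algorithm 3.3** (intersection of constraints). The input is a coset $\mathcal C$, and $X$ always denotes its current generators. If $\mathcal C$ becomes empty, return it at once.

1. For each phase $i=0,\dots,K$:
   1. Set $\mathcal B\leftarrow\mathcal C$ and start an empty batch of constraints.
   2. Run $\mathrm{Net}(X,W,\tau_i,k_i)$ for every constraint. If none overflows, end the phase. Otherwise *select* one that overflows.
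   3. If $i=0$, replace $\mathcal C$ by the output of the solver of the selected constraint.
   4. If $i>0$, add the selected constraint to the batch. Replace $\mathcal C$ by the restriction of $\mathcal B$ to the conjunction of the batch, with radius $2W\tau_{i-1}$. If the batch has $2^{i-1}$ entries, set $\mathcal B\leftarrow\mathcal C$ and empty the batch.
   5. Go to step 1.2.
2. Return $\mathcal C$ if its base has error at most $11+\Lambda\tau_K$ for every constraint. Otherwise return the empty coset.

**Theorem 3.4** (intersection). Suppose that each of $J$ constraints has cost at most $\kappa$ and a solver of depth $t$. Then Algorithm 3.3 is a solver of depth $7T(t+K)$ for their conjunction. It makes at most $T$ calls to the given solvers, and its remaining work takes time $J\kappa\, m^{O(d^2)}$.

*Proof.* We first show that phase $i$ makes at most $2^iT$ selections. Otherwise consider the first moment when a phase makes selection number $N=2^iT+1$. Note that $N\le\Lambda/6$.

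Up to this moment, every coset arises from the input through at most $T$ solver calls and at most $2T$ restrictions per later phase. Lengths have grown by a factor at most $(2M)^{tT+2TK}$, so all calls and restrictions had legal inputs. Let $P_1,\dots,P_N$ be the overflowing nets of the constraints selected in this phase.

Let $i=0$. The generators used to build $P_j$ have displacement at most $\Lambda^{2tT}$ for each constraint selected earlier. So the elements of $P_j$ have displacement at most $s=W\Lambda^{2tT}$ for those constraints, and $\tau_0=\Lambda s\ge3Ns$.

Let $i>0$. The coset used to build $P_j$ arises from the first coset of the phase by at most $2T$ restrictions. Every constraint selected earlier in the phase took part in one of them. For such a constraint, the generators have displacement at most
$$\Lambda^{2(2T-1)}\cdot\Lambda^2\cdot2W\tau_{i-1}=2W^2\tau_{i-1}.$$
So the elements of $P_j$ have displacement at most $s=2W^3\tau_{i-1}$, and $\tau_i=\Lambda s/2\ge3Ns$.

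In both cases Lemma 3.2 gives $k_i^N\le m^T$. Hence $N\le2^iT$, a contradiction.

*Correctness.* The output is empty or a $\Lambda^{2(tT+2TK)}$-descendant whose length has grown by at most $(2M)^{tT+2TK}$. When phase $K$ ends, all nets have one point, so all generators have displacement at most $\tau_K$. A non-empty output therefore has slack
$$11+\Lambda\tau_K\le\Lambda^{2tT+4T+3+(12T+1)K}\le\Lambda^{14T(t+K)}.$$

Assume that all constraints are true and the input captures $g^*$. Then every coset in the algorithm captures $g^*$. For the last coset $(g,X,\ell)$, some $x\in X^\ell$ has $\operatorname{err}(gx)\le10+H\ell\eta\le11$. By (1), the base $g$ passes the test in step 2.

*Time.* There are $O(\log n)$ selections in total, and every net in step 1.2 has at most $m$ points. It remains to bound the nets inside the restrictions of a phase $i>0$.

Let $X_0$ be the generators at the start of this phase. The previous phase ended without overflow. So for every constraint, $X_0^Wy$ is covered by fewer than $k_{i-1}$ balls of radius $W\tau_{i-1}$. For a batch, the corresponding set is covered by at most $k_{i-1}^{2^{i-1}}=m$ balls of this radius.

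Any coset $\mathcal B=(g,X,\ell)$ that is restricted in the phase has $X\subseteq X_0^{W/\Lambda^2}$, so $X^\ell\subseteq X_0^W$. Thus Lemma 2.6 applies with $k=m$. ∎

## 4. New Matching Algorithm

This section applies Theorem 3.4 to nested windows in the two clouds. Until Lemma 4.8, distinct points of each cloud are at least 1 apart.

The algorithm also receives a rough guess $h\in G$. All statements about $g^*$ assume the promise
$$\mathrm{HD}(g^*Q,R)\le3,\qquad\|g^*-h\|\le m^{-2}.\tag{2}$$
This accuracy lets $h$ predict where the subwindows of a window go, at every scale, once the image of its center is known.

Let $L=O(1)$ be the least integer with $m^L\ge D$. Define depths by $t_L=M+1$ and $t_i=7T(t_{i+1}+K)+1$, so that $t_0=O(\log\log n)$. Now fix
$$\Lambda=\max\{M(2M)^{t_0},\ 72\cdot2^M,\ 6(T\log m+1)\},\qquad\sigma=5\Lambda^{2t_0}.$$
Then $\Lambda=(\log n)^{O(1)}$ and $\sigma=(\log n)^{O(\log\log n)}$. In particular, $110\le\sigma\le m$.

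A window fades out near its boundary, so a point that crosses the boundary causes no jump.

**Definition 4.1** (windows). At a level $i\in\{0,\dots,L\}$, set $w=2\sigma m^{L-i}$ and $\theta=\sigma/w\le\frac12$. The *window* $Q[a]$ with a center $a\in\mathbb R^d$ is the pair $(a,F)$, where
$$F(v)=\max\Big\{0,\ \max_{q\in Q}\big(\sigma-\theta|q-a|-|v-q|\big)\Big\},\qquad v\in\mathbb R^d.$$
Only points of $Q\cap\bar B(a,w)$ affect $F$. The group acts by $g(a,F)=(ga,F\circ g^{-1})$ and preserves the distance $\max\{\theta|a-a'|,\ \sup|F-F'|\}$.

The *window constraint* $(i,a,b)$ has source $Q[a]$ and target $R[b]$. Its *lists* are $Q_{\rm loc}=Q\cap\bar B(a,5w)$ and $R_{\rm loc}=R\cap\bar B(b,4w)$. Its *mass* is $\mu=|Q_{\rm loc}|$.

All source centers below satisfy $|a|\le6\sigma m^L\le H$. Hence $\nu(x)\le H\|x-1\|$, as Definition 2.2 requires.

**Lemma 4.2** (properties of windows). Every window constraint $(i,a,b)$ has the following properties.

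(a) Suppose that all points of $gQ\cap\bar B(ga,w)$ are within $s$ of $R$, and all points of $R\cap\bar B(b,w)$ are within $s$ of $gQ$. Then $\operatorname{err}(g)\le\frac32s+\theta|ga-b|$.

(b) Suppose that $\operatorname{err}(g)\le s<\sigma/2$. Then all points of $gQ\cap\bar B(ga,w/2)$ are within $4s$ of $R$, and all points of $R\cap\bar B(b,w/2)$ are within $4s$ of $gQ$.

(c) Given the lists, the cost is at most $m(|Q_{\rm loc}|+|R_{\rm loc}|+1)$.

(d) If the constraint is true, then $|R_{\rm loc}|\le7^d\mu$.

Call $(i,a,b)$ a *leaf* if $i=L$ or $Q\cap\bar B(a,w)=\emptyset$.

**Lemma 4.3** (leaves). A leaf has a solver of depth $M+1$, whose time is $m^{O(d^2)}$ times the cost of the leaf.

**Definition 4.4** (guesses and children). Suppose that $(i,a,b)$ is not a leaf, and set $w'=w/m$.

- An *offset* is a point $u$ of the grid $\frac{w'}{\sqrt d}\mathbb Z^d$ with $|u|\le2w$.
- A *guess* is a point $z$ of the grid $b+\frac{w'}{\sigma\sqrt d}\mathbb Z^d$ with $|z-b|\le11w/\sigma$.
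- The *children* of $z$ are the constraints $(i+1,\,a+u,\,z+hu)$ for all offsets $u$.

Choose an offset $u_0$ that maximizes $\mu'=|Q\cap\bar B(a+u_0,5w')|$. A guess $z$ is *admissible* if $|R\cap\bar B(z+hu_0,6w')|\ge7^{-d}\mu'$.

There are $O(m^d)$ offsets and guesses. We have $\mu'\ge1$, and every child has mass at most $\mu'$. The lists of all children, and the sets counted above, are subsets of the parent's lists.

**Lemma 4.5** (subdivision). In the notation of Definition 4.4:

(a) If the parent is true, then some admissible guess has only true children.

(b) Let $1\le s<\sigma/2$. If $g$ has error at most $s$ for all children of one guess, then $g$ has error at most $18s$ for the parent.

(c) The number of admissible guesses is $O(\sigma^d\mu/\mu')$.

**Algorithm 4.6** (solver for a window). The input is a coset $\mathcal C$ and a window constraint with its lists.

1. If $|R_{\rm loc}|>7^d\mu$, return the empty coset.
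2. If the constraint is a leaf, return the output of Lemma 4.3.
3. For each admissible guess $z$, run Algorithm 3.3 on the same input $\mathcal C$ and the children of $z$. Use Algorithm 4.6 as the solver for these children.
4. If all outputs are empty, return the empty coset. Otherwise let $(g_z,X_z,\ell_z)$ be the non-empty outputs. Return the result of Lemma 2.4 for the bases $g_z$, the set $\bigcup_zX_z$, and the length $\max_z\ell_z$.

**Theorem 4.7** (matching at one noise level). Let $Q,R\subset\bar B(0,n^c)$ have at most $n$ points each, with distinct points of each cloud at least 1 apart. In time $n\,m^{O(d^2)}$ one can either find $g\in G$ with $\mathrm{HD}(gQ,R)\le\sigma$ or correctly report that $\mathrm{HD}(gQ,R)>3$ for all $g\in G$.

*Proof.* We show by downward induction that Algorithm 4.6 is a solver of depth $t_i$ at level $i$. Step 1 never rejects a true constraint, by Lemma 4.2(d). Lemma 4.3 covers the leaves.

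For any other constraint, set $s=\Lambda^{2(t_i-1)}$, so that $2s<\sigma/2$. Let the input be $(g,X,\ell)$. By Theorem 3.4, each non-empty output of step 3 is an $s$-descendant of length at most $(2M)^{t_i-1}\ell$, with slack $s$ for the children of its guess.

For $x\in X_z$, the element $g_zx$ has error at most $2s$ for these children. By Lemma 4.5(b), its error for the parent is at most $36s$. By (1), all elements of all $X_z$ and all quotients $g_z^{-1}g_{z'}$ have displacement at most $72s$ for the parent. They also lie in $X^{2s}$.

By Lemma 2.4(a), the merged coset is a $\Lambda^2s$-descendant of slack $\Lambda^2s=\Lambda^{2t_i}$ and length at most $(2M)^{t_i}\ell$. If the parent is true and the input captures $g^*$, then so does the output, by Lemmas 4.5(a) and 2.4(b). This completes the induction.

Next we bound the time of a call at level $i$ by $(\mu+1)\Theta_i$. After step 1, both lists have $O(\mu)$ points. So all work outside recursive calls, including the preparation of their lists, takes time $(\mu+1)m^{O(d^2)}$.

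By Theorem 3.4 and Lemma 4.5(c), there are $O(T\sigma^d\mu/\mu')$ recursive calls, each of mass at most $\mu'$. Since $\mu'+1\le2\mu'$, we can take
$$\Theta_L=m^{O(d^2)},\qquad\Theta_i=m^{O(d^2)}+O(\sigma^d)\,\Theta_{i+1}.$$
As $L=O(1)$ and $\sigma=n^{o(1)}$, we get $\Theta_0=m^{O(d^2)}$.

It remains to provide $h$ and the first coset. For $0<t\le2$ and $k\ge1$, one can list $O(k^{d^2})$ elements of $G$ that approximate every $x\in G$ with $\|x-1\|\le t$ within $t/k$. For this, apply the Gram–Schmidt process to a grid of matrices whose mesh is a small constant times $t/k$. The process fixes $G$ and is Lipschitz near $G$.

Let $X$ consist of $1$, these lists for $k=m$ and $t=2m^{-j}$ with $0\le j<M$, and all inverses. By successive approximation, every element of $G$ is within $2m^{-M}\le\eta$ of $X^M$. So the coset $(1,X,M)$ captures any $g^*$.

Let $h$ run over the list for $t=2$ and $k=2m^2$. For each $h$, apply Algorithm 4.6 to $(1,X,M)$ and the constraint $(0,0,0)$. At level 0 both clouds lie in $\bar B(0,w/2)$. By Lemma 4.2(b), the base $g$ of any non-empty output satisfies $\mathrm{HD}(gQ,R)\le4\Lambda^{2t_0}\le\sigma$.

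If $\mathrm{HD}(g^*Q,R)\le3$ for some $g^*$, then (2) holds for some $h$. The constraint $(0,0,0)$ is true by Lemma 4.2(a), so the output for this $h$ is non-empty. ∎

Lemma 4.8 replaces translations by rotations around a distant point.

**Lemma 4.8** (lifting). Let clouds $Q,R\subset\bar B(0,\Gamma)\subset\mathbb R^d$ contain the origin, where $\Gamma\ge1$. Set $\hat Q=Q\times\{12\Gamma^2\}$ and $\hat R=R\times\{12\Gamma^2\}$.

(a) If an isometry $f$ has $\mathrm{HD}(fQ,R)\le1$, then some $g\in\mathrm O(d+1)$ has $\mathrm{HD}(g\hat Q,\hat R)\le2$.

(b) Given $g\in\mathrm O(d+1)$ and $s\ge\mathrm{HD}(g\hat Q,\hat R)$, one can find an isometry $f$ with $\mathrm{HD}(fQ,R)\le s+1$ in constant time.

In both parts, if the given map preserves orientation, so does the resulting map.

**Theorem 4.9** (matching in almost linear time). Fix $d\ge1$, $\varepsilon>0$ and $c>0$. Let $Q,R\subset\mathbb R^d$ be clouds of at most $n\ge4$ points, and let $\Delta$ be the larger of their diameters. A deterministic algorithm finds, in time $O(n^{1+\varepsilon})$, an isometry $f$ and a number $\beta$ with
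$$\mathrm{HD}(fQ,R)\le\beta\le\gamma\cdot\mathrm{HD}^*(Q,R)+n^{-c}\Delta,\qquad\gamma=(\log n)^{O(\log\log n)}.$$
The same holds if $f$ and the minimum defining $\mathrm{HD}^*$ are restricted to orientation-preserving isometries.

*Proof.* Assume $\Delta>0$. Translate each cloud so that it contains the origin, and let $\Gamma_0\le\Delta$ be the largest norm of a point. Then $\mathrm{HD}^*\le\Gamma_0$. For each $\rho=2^{-j}\Gamma_0$ with $0\le j\le\lceil(c+1)\log n\rceil$, proceed as follows.

Scale the clouds by $1/\rho$ and lift them by Lemma 4.8. For large $n$, the lifted clouds lie in $\bar B(0,n^{2c+3})$. Replace each by a maximal subset with pairwise distances at least 1. A greedy scan with a grid stored in a search tree does this in time $O(n\log n)$.

For every $g$, this replacement changes the Hausdorff distance by at most 1. Now run Theorem 4.7 in dimension $d+1$. Use $G=\mathrm{SO}(d+1)$ if orientation must be preserved.

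The run succeeds whenever $\rho\ge\mathrm{HD}^*$. Any successful run gives an isometry $f$ with $\mathrm{HD}(fQ,R)\le(\sigma+2)\rho$. Take the smallest successful $\rho$ and set $\beta=(\sigma+2)\rho$.

Since $\rho\le\max\{2\,\mathrm{HD}^*,\ n^{-c-1}\Delta\}$ and $\sigma+2\le n$, the bound holds with $\gamma=2(\sigma+2)$. The time is $n\,m^{O(d^2)}\log n$, which is $O(n^{1+\varepsilon})$ for a small enough $\delta$. ∎

**Corollary 4.10** (integer coordinates). If all coordinates are integers of $O(\log n)$ bits, then $\mathrm{HD}^*(Q,R)$ can be approximated within a factor $(\log n)^{O(\log\log n)}$ in time $O(n^{1+\varepsilon})$.

*Proof.* We may assume $\Delta\ge1$. Suppose that $\mathrm{HD}(fQ,R)<1/(4\Delta)$. Then nearest neighbors define a bijection between $fQ$ and $R$ that changes squared distances by less than 1. These are integers, so the clouds are isometric. Thus $\mathrm{HD}^*=0$ or $\mathrm{HD}^*\ge1/(4\Delta)$.

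Choose $c$ with $n^{-c}\Delta<1/(4\Delta)$. Output 0 if $\beta<1/(4\Delta)$, and output $\beta$ otherwise. The output lies between $\mathrm{HD}^*$ and $(\gamma+1)\mathrm{HD}^*$. ∎

## 5. Discussion Of Results And Open Problems

Theorem 4.9 shows that noisy clouds can be matched approximately in a time whose exponent does not grow with the dimension. It covers the clouds that are hardest for registration, namely those with many approximate symmetries and those whose noise exceeds the spacing of points. Symmetries cause no branching because all matchings of one window merge into one compressed coset.

The result is asymptotic. The hidden constants, including the one in the exponent of $\gamma$, grow very quickly with $d$, $c$ and $1/\varepsilon$. No practical speed-up is claimed.

Three problems remain open.

1. Can $\gamma$ be made constant? The present loss comes from the $O(\log\log n)$ phases of Algorithm 3.3, each of which costs a polylogarithmic factor.
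2. Can the additive term be removed for arbitrary real coordinates?
3. Does the theorem hold for the bottleneck distance? If $\beta$ is less than half the shortest distance within either cloud, nearest neighbors already give a bijection that moves points by at most $\beta$. For larger noise, bijections of subwindows need not combine into a bijection of the window.

## References

[1] H. Alt, O. Aichholzer, G. Rote. Matching shapes with a reference point. *Int. J. Comput. Geom. Appl.* 7, 1997.

[2] H. Alt, K. Mehlhorn, H. Wagener, E. Welzl. Congruence, similarity, and symmetries of geometric objects. *Discrete Comput. Geom.* 3, 1988.

[3] L. Babai. Monte-Carlo algorithms in graph isomorphism testing. Technical report, Université de Montréal, 1979.

[4] L. Babai, E. Szemerédi. On the complexity of matrix group problems I. FOCS, 1984.

[5] A. Beygelzimer, S. Kakade, J. Langford. Cover trees for nearest neighbor. ICML, 2006.

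[6] A. Blum, A. Kalai, H. Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. *J. ACM* 50, 2003.

[7] P. Brass, C. Knauer. Testing the congruence of $d$-dimensional point sets. SoCG, 2000.

[8] L. P. Chew, M. Goodrich, D. Huttenlocher, K. Kedem, J. Kleinberg, D. Kravets. Geometric pattern matching under Euclidean motion. *Comput. Geom.* 7, 1997.

[9] Y. Elkin, V. Kurlin. A new near-linear time algorithm for $k$-nearest neighbor search using a compressed cover tree. ICML, 2023. arXiv:2111.15478.

[10] M. Goodrich, J. Mitchell, M. Orletsky. Approximate geometric pattern matching under rigid motions. *IEEE Trans. Pattern Anal. Mach. Intell.* 21, 1999.

[11] A. Gray, A. Moore. 'N-body' problems in statistical learning. NIPS, 2000.

[12] H. Kim, G. Rote. Congruence testing of point sets in 4-space. SoCG, 2016. Full version: arXiv:1603.07269.

[13] E. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *J. Comput. Syst. Sci.* 25, 1982.

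[14] C. Sims. Computational methods in the study of permutation groups. In *Computational Problems in Abstract Algebra*, 1970.

[15] D. Widdowson, V. Kurlin. Recognizing rigid patterns of unlabeled point clouds by complete and continuous isometry invariants with no false negatives and no false positives. CVPR, 2023. arXiv:2303.15385.

## Appendix A. Operations on compressed cosets

*Proof of Lemma 2.1.* The open balls of radius $\rho/2$ around the points are disjoint and lie in a ball of radius $t+\rho/2$. Compare volumes. ∎

*Proof of Lemma 2.4.* We build sets $Z_j$ within distance $2m^{-j}$ of $1$, starting from $Z_0$. For $j<M$, greedily choose a maximal subset $N_j\subseteq Z_j$ with pairwise distances greater than $2m^{-j-1}$. Lemma 2.1 gives $|N_j|\le(2m+1)^{d^2}$.

For each $z\in Z_j$, choose $p\in N_j$ within $2m^{-j-1}$ of $z$ and put $p^{-1}z$ into $Z_{j+1}$. Let $X$ consist of $1$, all elements of all $N_j$, and their inverses. Then $|X|\le m^{d^2+1}$, and the time is as claimed. Elements of $Z_j$ are products of at most $2^j$ elements of $Z_0\cup Z_0^{-1}$, which proves (a).

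Every element of $Z_0$ equals $p_0\cdots p_{M-1}z'$ with $p_j\in N_j$ and $\|z'-1\|\le\eta$. For $z\in Z^\ell$, the element $g_iz$ is $g_1$ times a product of $\ell+1$ elements of $Z_0$. So it is within $(\ell+1)\eta$ of $g_1X^{M(\ell+1)}\subseteq g_1X^{2M\ell}$. Since $2\ell+1\le2M\ell$, part (b) follows. ∎

*Proof of Lemma 2.5.* Run a breadth-first search from $P=\{1\}$ and $Z=\{1\}$. Process each $p\in P$ of search depth less than $W$ once.

For every $x\in X$, look for $p'\in P$ with $\operatorname{dist}(xpy,p'y)\le\tau$. If there is none, add $p'=xp$ to $P$ at the next depth. In either case, add $p'^{-1}xp$ to $Z$. This element lies in $X^{2W}$ and has displacement at most $\tau$. Stop as soon as $|P|=k$.

Assume no overflow, and let $P_j$ consist of the elements of depth at most $j$. By construction, $XP_j\subseteq P_{j+1}Z$ for $j<W$. Induction gives $X^j\subseteq P_jZ^j$ for $j\le W$.

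For $z\in Z^W$ we have $\operatorname{dist}(pzy,py)=\nu(z)\le W\tau$, which gives the cover. If $P=\{1\}$, then $X\subseteq Z$. ∎

*Proof of Lemma 2.6.* Run $\mathrm{Net}(X,\ell,\tau,\infty)$ to obtain $P$ and $Z$. Keep those $p\in P$ with $\operatorname{err}(gp)\le11+\ell\tau$. If none remain, return the empty coset. Otherwise apply Lemma 2.4 to the remaining bases $gp$, the set $Z$, and the length $\ell$.

The set $Z_0$ of that lemma lies in $X^{2\ell}$. By (1), its elements have displacement at most $2(11+\ell\tau)\le24\ell\tau$. Since $24\cdot2^M\ell\le\Lambda^2$, the output is a $\Lambda^2$-descendant of slack $\Lambda^2\tau$. The time bound follows from $|P|\le k$.

Let the constraint be true, and let $\|gx-g^*\|\le\ell\eta$ with $x\in X^\ell$. Then $\operatorname{err}(gx)\le10+H\ell\eta\le11$. Write $x=pz$ with $p\in P$ and $z\in Z^\ell$. By (1), $p$ is kept. So Lemma 2.4(b) shows that the output captures $g^*$. ∎

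## Appendix B. The chain bound

*Proof of Lemma 3.2.* Take products $x=p_1\cdots p_N$ and $x'=p'_1\cdots p'_N$ of two different tuples in $P_1\times\dots\times P_N$. Let $j$ be the first index where the tuples differ. The earlier factors cancel in $x^{-1}x'$, and each later factor has $\nu_j\le s$. By (1),
$$\nu_j(x^{-1}x')\ge\nu_j(p_j^{-1}p'_j)-2(N-j)s>1.$$
Hence $\|x-x'\|>1/H$. All products lie in the unit ball of a normed space of dimension $d^2$. By Lemma 2.1, the number of tuples is at most $(2H+1)^{d^2}\le m^T$. ∎

## Appendix C. Windows and lifting

*Proof of Lemma 4.2.* For (a), (b) and (c), replace $Q,a$ by $gQ,ga$, so that $g=1$. Let $F,F'$ be the functions of $Q[a],R[b]$, and set $\alpha(q)=\sigma-\theta|q-a|$. Since $F'$ is non-negative and 1-Lipschitz,
$$\max\{0,\sup(F-F')\}=\max\Big\{0,\ \max_{q\in Q\cap\bar B(a,w)}\big(\alpha(q)-F'(q)\big)\Big\}.\tag{3}$$
The same formula holds with the clouds exchanged, so it suffices to treat one direction.

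(a) If $r\in R$ is within $s$ of $q$, then
$$F'(q)\ge\sigma-\theta|r-b|-s\ge\alpha(q)-(1+\theta)s-\theta|a-b|.$$
Apply (3) and $\theta\le\frac12$.

(b) If $|q-a|\le w/2$, then $F'(q)\ge\alpha(q)-s>0$. So some $r\in R$ has $\sigma-\theta|r-b|-|q-r|\ge\alpha(q)-s$. Therefore
$$|q-r|\le s+\theta|q-r|+\theta|a-b|\le2s+\tfrac12|q-r|.$$

(c) The value $F'(q)$ depends only on the $O(\sigma^d)$ points of $R$ within distance $\sigma$ of $q$. After sorting the points into grid cells of side $\sigma$, formula (3) takes time $O(\sigma^d\log n)\le m$ per point. The same computation with two copies of the source gives $\nu$.

(d) A true constraint has $|g^*a-b|\le10w/\sigma$. By (2), every $r\in R_{\rm loc}$ is within 3 of some $g^*q$, and then $|q-a|\le3+4w+10w/\sigma\le5w$. By Lemma 2.1, each $q$ serves at most $7^d$ points $r$. ∎

*Proof of Lemma 4.3.* First consider the constraint on centers alone, with $Y=\mathbb R^d$, distance $\theta|v-v'|$, source $a$ and target $b$. It is true whenever the leaf is true. Restrict the input coset to it $M$ times in succession, with radii $m^{M-1},\dots,m,1$.

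Before the restriction with radius $\tau$, the set $X^\ell a$ lies in a ball of radius $\Lambda^3m\tau$ in $Y$. For the first restriction, this follows from $2H\le m^M$. For the others, it follows from the slack in Lemma 2.6 and $\ell\le\Lambda$. So each net has at most $(2\Lambda^3m+1)^d\le m^{2d}$ points.

Afterwards, $\theta|xa-a|\le\Lambda^3$ for all $x\in X^\ell$. Now restrict to the leaf itself with radius 1. If $Q\cap\bar B(a,w)=\emptyset$, then $F=0$, and the net has $O(\Lambda^{3d})\le m$ points.

If $i=L$, then $w=2\sigma$ and $\theta=\frac12$. The distance between $xQ[a]$ and $x'Q[a]$ is at most $|xa-x'a|+w\|x-x'\|$. In the norm given by this expression, all pairs $(xa,x)$ lie in a ball of radius $2\Lambda^3+2w$. By Lemma 2.1, the net again has $n^{o(1)}\le m$ points.

In total there are $M+1$ restrictions, and the last gives slack $\Lambda^2$. ∎

*Proof of Lemma 4.5.* (a) Since $|g^*a-b|\le10w/\sigma$, some guess $z$ is within $w'/\sigma$ of $g^*a$. By (2) and $\sigma\le m$, every offset satisfies
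$$|g^*(a+u)-(z+hu)|\le\frac{w'}\sigma+\frac{2w}{m^2}\le\frac{3w'}\sigma.$$
By Lemma 4.2(a), every child of $z$ has $\operatorname{err}(g^*)\le\frac92+3\le10$.

For each $q\in Q\cap\bar B(a+u_0,5w')$, some point of $R$ lies within 3 of $g^*q$. This point is within $5w'+3+3w'/\sigma\le6w'$ of $z+hu_0$. Each point of $R$ serves at most $7^d$ points $q$, so $z$ is admissible.

(b) Every vector of norm at most $1.1w$ is within $w'/2$ of an offset, and $|z-b|\le w/10$. Hence the balls $\bar B(a+u,w'/2)$ cover $\bar B(a,w)$, and the balls $\bar B(z+hu,w'/2)$ cover $\bar B(b,w)$.

By Lemma 4.2(b) for the children, the parent satisfies the hypothesis of Lemma 4.2(a) with $4s$. The child with $u=0$ gives $\theta|ga-z|\le s$, so $\theta|ga-b|\le s+11$. The error for the parent is at most $6s+s+11\le18s$.

(c) All balls $\bar B(z+hu_0,6w')$ lie in $\bar B(b,4w)$. Algorithm 4.6 considers guesses only after step 1, so we count them under its condition $|R_{\rm loc}|\le7^d\mu$; if that condition fails, no guess is regarded as admissible. By Lemma 4.2(d), this convention does not affect (a).

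By Lemma 2.1, a point of $R_{\rm loc}$ belongs to $O(\sigma^d)$ of these balls. The ball of an admissible guess contains at least $7^{-d}\mu'$ points. Double counting gives the bound. ∎

*Proof of Lemma 4.8.* Set $A=12\Gamma^2$. For $v\in\mathbb R^d$ with $|v|\le4\Gamma$, let $\phi_v\in\mathrm{SO}(d+1)$ be the rotation in one plane that turns the direction of $(0,A)$ into that of $(v,A)$. Its angle is at most $|v|/A$. For $|x|\le\Gamma$,
$$|\phi_v(x,A)-(x+v,A)|\le\frac{\Gamma|v|}A+\frac{|v|^2}{2A}\le1.\tag{4}$$

(a) Write $f(x)=Ux+v$. Since $0\in Q$, we have $|v|\le\Gamma+1$. Take $g=\phi_v\cdot\operatorname{diag}(U,1)$ and apply (4).

(b) If $s\ge\Gamma$, the identity works, because both clouds contain the origin. Otherwise write $g(0,A)=(v_0,A_0)$. This point is within $s$ of $\hat R$, so $|v_0|\le2\Gamma$ and $A_0\ge A/2$.

Then $v=Av_0/A_0$ has $|v|\le4\Gamma$, and $\phi_v^{-1}g$ fixes $(0,A)$. Hence $\phi_v^{-1}g=\operatorname{diag}(U,1)$ for some $U\in\mathrm O(d)$. Take $f(x)=Ux+v$ and apply (4). In both constructions, $\det g=\det U$. ∎
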